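\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[a4paper]{geometry}
\usepackage{parskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Large Deviation Asymptotics\\ for Finitely Dependent Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Bahadur--Rao theorem determines large deviation probabilities for sums of independent random variables up to a factor $1+o(1)$. For general stationary $m$-dependent sequences with light tails, results of this precision have been confined to deviations of order $o(n)$. In this paper, we prove the theorem for deviations of order $n$, with no structural assumption on the sequence. We show that the limiting cumulant generating function is real analytic throughout the interior of its domain, and that all lattice effects are governed by one closed subgroup of the real line. As an illustration, we treat the one-dependent colouring of Holroyd and Liggett, which is neither a block factor nor a function of a finite Markov chain.
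\end{abstract}

\section{Introduction}
Let $X=(X_k)_{k\in\ZZ}$ be a strictly stationary sequence of real random variables, and write $S_n=X_1+\dots+X_n$. The sequence is called \emph{$m$-dependent} if $(X_k)_{k\le0}$ and $(X_k)_{k>m}$ are independent. Put
\[
D=\Big\{t\in\RR:\ \sup_{n\ge1}\tfrac1n\log\EE e^{tS_n}<\infty\Big\},\qquad
\Lambda(t)=\limsup_{n\to\infty}\tfrac1n\log\EE e^{tS_n}.
\]
The set $D$ is an interval containing zero, and we denote its interior by $D^\circ$. For an $m$-dependent sequence, H\"older's inequality shows that $t\in D$ whenever $\EE e^{(m+1)tX_1}<\infty$.

Suppose first that the $X_k$ are independent and non-lattice. Let $t\in D^\circ$ be positive, and set $a=\Lambda'(t)$ and $I(a)=ta-\Lambda(t)$. The theorem of Bahadur and Ranga Rao \cite{BR} states that
\begin{equation}\label{iid}
\PP(S_n\ge na)=\frac{1+o(1)}{t}\,\frac{e^{-nI(a)}}{\sqrt{2\pi n\Lambda''(t)}}.
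\end{equation}
If $X_1$ takes values in $b+d\ZZ$ with $d$ maximal, then $1/t$ has to be replaced by
\begin{equation}\label{iidlattice}
\frac{d}{1-e^{-td}}\,e^{-t\{n(b-a)\}_d},
\end{equation}
where $\{y\}_d\in[0,d)$ is the remainder of $y$ modulo $d$. Petrov \cite{Petrov} showed that these asymptotics are locally uniform in $t$.

For dependent summands, sharp results are known for Markov additive processes under recurrence or spectral hypotheses; see Iscoe, Ney and Nummelin \cite{INN} and Kontoyiannis and Meyn \cite{KM}. Chaganty and Sethuraman \cite{CS} give a theorem for arbitrary sequences. They assume, however, that the moment generating functions are controlled in a complex domain and that the tilted characteristic functions decay. For a given class of processes, these two properties are the main thing to be proved.

Although the central limit theorem for $m$-dependent sequences goes back to Hoeffding and Robbins \cite{HR}, less is known about their large deviations. For bounded summands, the logarithmic asymptotics are covered by Bryc \cite{Bryc}. Heinrich \cite{Heinrich} factorises the moment generating function near the origin, which gives tail estimates with vanishing relative error for deviations of order $o(n)$. For discrete versions see \v{C}ekanavi\v{c}ius and Vellaisamy \cite{CV}. Heavy-tailed summands, for which the mechanism is different, are treated by Mikosch and Wintenberger \cite{MW} and Mikosch and Rodionov \cite{MR}. Markov theory can be applied to block factors, that is, to functions of a sliding window of independent variables. However, finitely dependent sequences need not be block factors \cite{AGKV,BGM,HL}. As far as we know, it has remained open whether (\ref{iid}) extends to general $m$-dependent sequences, and whether $\Lambda$ is analytic away from the origin, even for bounded summands.

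In this paper, we answer both questions affirmatively. Theorem \ref{analytic} shows that $\Lambda$ is analytic on all of $D^\circ$ and gives the asymptotics of the moment generating function with an exponentially small error. Theorem \ref{convex} shows that $\Lambda''$ is either identically zero or everywhere positive on $D^\circ$. In the latter case, Theorem \ref{exact} gives the exact tail asymptotics, locally uniformly in $t$ and for every possible lattice structure. The summands may be unbounded, and no smoothness of their distribution is required.

The paper has the following structure. Section 2 describes an example, and Section 3 introduces the splitting identity on which the argument rests. Section 4 states the main results. Section 5 returns to the example and discusses the scope of the theorems, and Section 6 contains the proofs.

\section{Motivating Example: A one-dependent colouring}
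Call a word $x\in\{1,2,3,4\}^n$ proper if adjacent letters differ, and let $\hat x_i$ be the word obtained by deleting its $i$-th letter. Define $P(\emptyset)=1$, put $P(x)=0$ for improper words, and put
\[
P(x)=\frac1{2(n+1)}\sum_{i=1}^nP(\hat x_i)
\]
for proper words. Holroyd and Liggett \cite{HL} show that these are the finite-dimensional distributions of a stationary one-dependent sequence $X$. They also show that $X$ is neither a block factor nor a function of a finite Markov chain.

The average $S_n/n$ converges to $5/2$. Every proper word has positive probability, so the largest possible value of $S_n/n$ tends to $7/2$. We would like to know $\PP(S_n\ge na)$ for all $a\in(5/2,7/2)$. This requires information about $\EE e^{zS_n}$ for complex $z$ with arbitrarily large real part, which expansions around the origin do not provide.

\section{Splitting of exponential weights}
Let $X$ be $m$-dependent with $m\ge1$. The blocks $\xi_i=(X_{(i-1)m+1},\dots,X_{im})$ form a stationary one-dependent sequence. For a function $h$ of one block, we write $h_i=h(\xi_i)$. Let $Y$ be the sum of the entries of a block and, for a fixed $0\le r<m$, let $R$ be the sum of its first $r$ entries. Then
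\[
S_{mk+r}=\Sigma_k+R_{k+1},\qquad\text{where }\ \Sigma_k=Y_1+\dots+Y_k .
\]
Whenever the products are integrable, define
\[
Z_k[h]=\EE[h_1\cdots h_k],\qquad G_h(x)=\sum_{k\ge0}Z_k[h]\,x^k,\qquad Z_k(z)=Z_k[e^{zY}]=\EE e^{z\Sigma_k}.
\]
Empty products equal one.

\begin{proposition}\label{split}
For every constant $c$, the formal power series satisfy
\begin{equation}\label{renewal}
G_{h+c}(x)=G_h(x)+cx\,G_h(x)\,G_{h+c}(x).
\end{equation}
\end{proposition}
\begin{proof}
Expand $\prod_{i\le k}(h_i+c)$ according to the first index at which $c$ is chosen. The factors on the two sides of that index are independent. Hence
$Z_k[h+c]=Z_k[h]+c\sum_{j<k}Z_j[h]Z_{k-1-j}[h+c]$.
\end{proof}

For indicator sequences, (\ref{renewal}) is the generating function formula of Pitman and You \cite{PY}; see also Borodin, Diaconis and Fulman \cite{BDF}. Removing a constant from a weight is analogous to the splitting of a Markov kernel \cite{AN,Nummelin}, which Ney and Nummelin \cite{NN} use to study moment generating functions.

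We apply (\ref{renewal}) with $h=e^{zY}-c$. The first task is to show that $G_h$ has a strictly larger radius of convergence than $G_{h+c}$, as in the separation of masses in Ornstein--Zernike theory \cite{CC}. Since $e^{tY}$ need not be bounded above or away from zero, this is not automatic. We obtain it from differential inequalities of the kind used for percolation by Aizenman and Newman \cite{AiN}. Splitting only controls $z$ near the real axis. For the remaining frequencies, we average over translates of the summation window, as in van der Corput's inequality.

\section{Main Theorems}
Throughout this section, $X$ is a stationary $m$-dependent sequence. The proofs are deferred to Section 6.

\begin{theorem}\label{analytic}
Let $t\in D^\circ$. There exist a complex disc $U$ centred at $t$ and a number $\theta<1$ such that $\Lambda$ extends analytically to $U$ and
\begin{equation}\label{mgf}
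\EE e^{zS_n}=e^{n\Lambda(z)}\big(\kappa(z)+O(\theta^n)\big)\qquad\text{uniformly in }z\in U.
\end{equation}
Here $\kappa$ is analytic and non-zero on $U$, and positive on $U\cap\RR$. In particular, $\Lambda$ is real analytic on $D^\circ$.
\end{theorem}

The lattice behaviour of dependent sums cannot be read off from the law of $X_1$. As in the work of Berbee \cite{Berbee} and of G\"otze and Hipp \cite{GH}, we condition on the variables outside a window. Define
\[
\Gamma=\big\{u\in\RR:\ \text{for every $n$, $e^{iuS_n}$ is a.s.\ equal to a function of }(X_k)_{k\notin\{1,\dots,n\}}\big\}.
\]
This is a closed subgroup of $\RR$. It is therefore equal to $\RR$, to $\{0\}$, or to $(2\pi/d)\ZZ$ for some $d>0$. For independent summands, these are the constant, non-lattice and lattice cases.

\begin{theorem}\label{convex}
If $\Gamma=\RR$, then $\Lambda''=0$ on $D^\circ$. Otherwise, $\Lambda''>0$ on $D^\circ$.
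\end{theorem}

If $0\in D^\circ$, then $\Lambda''(0)$ is the asymptotic variance. In that case the first alternative occurs exactly when $X$ is a constant plus the difference sequence of a stationary $(m-1)$-dependent sequence; see Janson \cite{Janson}. Our main result covers the second alternative.

\begin{theorem}\label{exact}
Assume that $\Gamma\ne\RR$. For $t\in D^\circ\cap(0,\infty)$, put $a=\Lambda'(t)$ and $I(a)=ta-\Lambda(t)$. Then, uniformly for $t$ in compact subsets of $D^\circ\cap(0,\infty)$,
\begin{equation}\label{main}
\PP(S_n\ge na)=(1+o(1))\,\kappa(t)\,K_n(t)\,\frac{e^{-nI(a)}}{\sqrt{2\pi n\Lambda''(t)}}.
\end{equation}
If $\Gamma=\{0\}$, then $K_n(t)=1/t$. If $\Gamma=(2\pi/d)\ZZ$, then
\begin{equation}\label{Kn}
K_n(t)=\frac{d}{1-e^{-td}}\cdot\frac{\EE\big[e^{tS_n}e^{-t\{S_n-na\}_d}\big]}{\EE e^{tS_n}}.
\end{equation}
\end{theorem}

The second factor in (\ref{Kn}) lies between $e^{-td}$ and $1$. If $X_1\in b+d\ZZ$, then (\ref{Kn}) reduces to (\ref{iidlattice}). The general form is needed for sequences such as $N_k+U_k-U_{k-1}$, with $N_k$ integer-valued, where the two ends of the sum blur the lattice.

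\begin{remark}\label{range}
Let $X$ be bounded and $\Gamma\neq\RR$. Then $D=\RR$, and (\ref{main}) covers every $a$ strictly between $\EE X_1$ and $a_+=\lim_n n^{-1}\operatorname{ess\,sup}S_n$. Indeed, $\Lambda'(0)=\EE X_1$ and $\Lambda(t)\le ta_+$ for $t>0$. Separating windows of length $n$ by gaps of length $m$ gives $(n+m)\Lambda(t)\ge\log\EE e^{tS_n}-tm\|X_1\|_\infty$. Hence $\Lambda'(t)\to a_+$ as $t\to\infty$.
\end{remark}

The following necessary condition often determines $\Gamma$ by a finite computation.

\begin{proposition}\label{criterion}
If $u\in\Gamma$, then $|\EE e^{iuS_m}|=|\EE e^{iuS_{2m}}|$.
\end{proposition}

\section{Application to the one-dependent colouring}
\begin{corollary}
Let $X$ be the colouring of Section 2. Then $\Lambda$ is real analytic and strictly convex on $\RR$. Uniformly for $a=\Lambda'(t)$ in compact subsets of $(5/2,7/2)$ with $na\in\ZZ$,
\[
\PP(S_n\ge na)=(1+o(1))\,\frac{\kappa(t)}{1-e^{-t}}\,\frac{e^{-nI(a)}}{\sqrt{2\pi n\Lambda''(t)}}.
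\]
\end{corollary}
\begin{proof}
By Section 4, it suffices to show that $\Gamma=2\pi\ZZ$. Clearly $2\pi\ZZ\subset\Gamma$. The pair $(X_1,X_2)$ is uniform on the twelve proper words of length two. Therefore
\[
|\EE e^{iuS_1}|=|\cos u\,\cos(u/2)|,\qquad|\EE e^{iuS_2}|=\tfrac13|\cos u\,(2\cos u+1)|.
\]
These agree only if $\cos u\in\{1,0,-7/8\}$. In the last two cases $\cos2u$ equals $-1$ or $17/32$, so Proposition \ref{criterion} gives $2u\notin\Gamma$. Since $\Gamma$ is a group, $u\notin\Gamma$.
\end{proof}

\subsection{Discussion and further questions}
Finite dependence cannot be replaced by uniform mixing at an exponential rate, since there are Doeblin chains for which even the large deviation principle fails \cite{BD}. The index set also matters. If $(\sigma_v)_{v\in\ZZ^2}$ are independent uniform signs, then $\sigma_v(\sigma_{v+e_1}+\sigma_{v+e_2})$ is a bounded, finitely dependent field. Its limiting cumulant generating function is the Ising free energy, which is not analytic \cite{Onsager}.

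For independent summands, Bahadur and Ranga Rao also obtain expansions in powers of $1/n$, in the lattice case and under Cram\'er's condition. We prove only the leading term, and our argument gives no rate in (\ref{main}). We do not know how many further terms persist under finite dependence.

\section{Proofs}
We work on the canonical space of $(\xi_i)_{i\in\ZZ}$, with shift $T$ such that $\xi_i\circ T=\xi_{i+1}$. Write $\omega^-=(\xi_i)_{i\le0}$ and $\omega^+=(\xi_i)_{i\ge1}$, and let $\F^-$ and $\F^+$ be the $\sigma$-algebras they generate. The configuration outside the window $\{1,\dots,k\}$ is
\[
e_k=\big(\omega^-,(T^k\omega)^+\big).
\]
A function is \emph{local} if it depends on finitely many blocks. The value of the constant $C$ may change from line to line. We fix $t\in D^\circ$. Replacing $X$ by $-X$ if necessary, we assume that $t\ge0$.

\subsection{Theorem \ref{analytic}}
For $\delta>0$, define
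\[
W=2\big(1+e^{(t-\delta)Y}+e^{(t+\delta)Y}\big),\qquad V=2\big(1+e^{(t-\delta)R}+e^{(t+\delta)R}\big).
\]

\begin{lemma}\label{envelope}
There exist $\delta>0$, $p>1$ and $M<\infty$ such that, for all $k\ge1$ and $0\le r<m$,
\[
\|W_1\cdots W_k\|_p\le M^k,\qquad\|W_1\cdots W_{k-1}V_k\|_p\le M^k.
\]
\end{lemma}
\begin{proof}
Let $q\ge1$ and $qs\in D$. Expand $\prod_{i\le k}(1+e^{sY_i})$ as a sum over subsets of $\{1,\dots,k\}$. The maximal intervals of a subset contribute independent factors, each distributed as some $e^{sS_j}$. Thus the $L^q$ norm of the product is at most $C^k$. The same holds if $Y_k$ is replaced by $R_k$.

Choose $p_1>p>1$ with $p_1t\in D^\circ$, and let $1/p_2=1/p-1/p_1$. For small $\delta$, both $p_1(t-\delta)$ and $2\delta p_2$ belong to $D$. Since $W\le2(1+e^{(t-\delta)Y})(1+e^{2\delta Y})$, and similarly for $V$, H\"older's inequality proves the claim.
\end{proof}

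A \emph{weight} is a Borel function $w$ of one block with $0\le w\le W$. Fix $\beta\in(1,p)$, define $q$ by $\beta/p+1/q=1$, and put $|v|_*=\|v_0/W_0\|_q$. Let $G^N_w$ be the sum of the terms of $G_w$ of degree at most $N$. We use the convention $1/\infty=0$.

\begin{lemma}\label{insertion}
For each $\bar x>0$ there is $C_0\ge1$ such that, for all weights $w,v$, all $0<x\le\bar x$ and all $N\le\infty$,
\begin{align}
\sum_{0\le a,b\le N}x^{a+b}\,\EE[w_{-a}\cdots w_{-1}\,v_0\,w_1\cdots w_b]&\le C_0|v|_*\,G_w^N(x)^2,\label{two}\\
\sum_{a\ge0}x^a\,\EE[w_{-a}\cdots w_{-1}\,v_0]&\le C_0|v|_*\,G_w(x),\label{oneside}\\
\sum_{a\ge0}x^a\,\EE[w_{-a}\cdots w_{-1}\,V_0]&\le C_0\,G_w(x).\label{endblock}
\end{align}
If $w+v$ is also a weight, then
\begin{equation}\label{riccati}
\frac1{G_{w+v}(x)}\ge\frac1{G_w(x)}-C_0x|v|_*.
\end{equation}
\end{lemma}
\begin{proof}
Choose $K\ge1$ so large that $\varepsilon=M^\beta K^{1-\beta}$ satisfies $\varepsilon\bar x\le1/2$. Call a site $l$ large if $W_l>K$. At a large site $w_l\le K^{1-\beta}W_l^\beta$, and at any other site $w_l\le K$. Within $\{-a,\dots,b\}$, let $i$ and $j$ be the numbers of consecutive large sites immediately to the left and to the right of $0$. The product in (\ref{two}) is then at most
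\[
K^{2+(1-\beta)(i+j)}\,(w_{-a}\cdots w_{-i-2})\,\Big((W_{-i}\cdots W_j)^\beta\frac{v_0}{W_0}\Big)\,(w_{j+2}\cdots w_b).
\]
We sum this bound over all $i\le a$ and $j\le b$. For fixed $i,j$, the three brackets are independent. By H\"older's inequality, the middle one has expectation at most $M^{\beta(i+j+1)}|v|_*$. With $Z_{-1}[w]=1$, the expectation in (\ref{two}) is therefore at most
\[
K^2M^\beta|v|_*\sum_{i\le a}\varepsilon^iZ_{a-i-1}[w]\ \sum_{j\le b}\varepsilon^jZ_{b-j-1}[w].
\]
Moreover,
\[
\sum_{a\le N}x^a\sum_{i\le a}\varepsilon^iZ_{a-i-1}[w]\le2\big(1+xG^N_w(x)\big)\le2(1+\bar x)G_w^N(x).
\]
This proves (\ref{two}). The same argument with $b=0$ gives (\ref{oneside}). Using the second bound of Lemma \ref{envelope}, it also gives (\ref{endblock}).

For finite $N$, let $F(\sigma)=G^N_{w+\sigma v}(x)$ for $0\le\sigma\le1$. By (\ref{two}), $F'\le C_0x|v|_*F^2$. Integrating $(1/F)'$ and letting $N\to\infty$ gives (\ref{riccati}).
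\end{proof}

\begin{lemma}\label{gap}
There exist $c>0$, a weight $\bar w$ with $W\le C\bar w$, a disc $U$ centred at $t$, and numbers $0<\varrho_0<\varrho$ with the following properties, uniformly in $z\in U$.
\begin{itemize}
\item[(i)] We have $|e^{zY}-c|\le\bar w$, $|e^{zY}|\le W$ and $|e^{zR}|\le V$.
\item[(ii)] For all $k\ge0$, $\EE[\bar w_1\cdots\bar w_k]\le\EE[\bar w_1\cdots\bar w_kV_{k+1}]\le C\varrho_0^k$.
\item[(iii)] There are bounded, non-vanishing analytic functions $\lambda,\kappa$ on $U$, positive on $U\cap\RR$, such that $\inf_U|\lambda|>\varrho$ and
\[
Z_k(z)=\kappa(z)\lambda(z)^k+O(\varrho^k),\qquad G_{e^{zY}-c}\big(1/\lambda(z)\big)=\lambda(z)/c.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $g=e^{tY}$, and let $x_0\ge1/M$ be the radius of convergence of $G_g$. Choose $c_1>0$ with $\PP(g_1<c_1)\le1/4$, and let $p_k=\PP(g_1,\dots,g_k\ge c_1)$. One-dependence gives $p_{k+1}\ge p_k-p_{k-1}/4$, so $p_{k+1}\ge p_k/2$ by induction. Hence $x_0<\infty$. We use Lemma \ref{insertion} with $\bar x=2x_0$.

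\emph{Step 1: a bound for $G_g$.} Choose $c_0\in(0,1]$ with $C_0|\one_{\{g<c_0\}}|_*\le1/2$. We have $g\ge c_0(1-\one_{\{g<c_0\}})$. For $0<x<x_0$, one-dependence and (\ref{two}) therefore give
\[
G_g'(x)=\sum_{a,b\ge0}x^{a+b}\,\EE[g_{-a}\cdots g_0\cdots g_b]\ge\tfrac12c_0\,G_g(x)^2.
\]
Integrating $(1/G_g)'$ from $x$ to $x_0$, we obtain
\begin{equation}\label{linear}
1/G_g(x)\ge\tfrac12c_0(x_0-x).
\end{equation}

\emph{Step 2: the gap.} In this step and the next, asymptotic notation refers to $c\downarrow0$. Put $w=|g-c|$ and $v=2(c-g)^+$. Then $w+c=g+v$ is a weight, $w\le W/2$, and
\[
|v|_*\le2c\,\PP(g_1<c)^{1/q}=o(c).
\]
Let $x_1=x_0-2C_0x_0|v|_*/c_0-c^2$, so that $x_1=x_0-o(c)$. By (\ref{riccati}) and (\ref{linear}), $G_{w+c}(x_1)$ is finite. Hence (\ref{renewal}) gives $1/G_w(x_1)\ge cx_1$. With $\eta=c/(2C_0)$, another application of (\ref{riccati}) gives $1/G_{w+\eta W}(x_1)\ge cx_1/2$.

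Set $\bar w=w+\eta W/4$ and $x_2=(1+\eta/2)x_1$. Since $(1+\eta/2)\bar w\le w+\eta W$, for all small $c$ we have
\begin{equation}\label{gapbound}
x_0<x_2\le2x_0,\qquad G_{\bar w}(x_2)\le\frac{4}{cx_0}.
\end{equation}
Together with (\ref{endblock}), this proves (ii) with $\varrho_0=1/x_2$. For $|z-t|\le\delta/2$ we have $|e^{zY}-g|\le|z-t|W/\delta$. Thus (i) holds for $|z-t|<\delta\eta/4$.

\emph{Step 3: the dominant pole.} The function $H(x,z)=G_{e^{zY}-c}(x)$ is analytic for such $z$ and for $|x|<x_2$. By (\ref{renewal}),
\begin{equation}\label{mero}
\sum_{k\ge0}Z_k(z)x^k=\frac{H(x,z)}{1-cxH(x,z)}.
\end{equation}
The numerator does not vanish at a zero of the denominator. For $z=t$, there is thus no zero in $|x|<x_0$. By Pringsheim's theorem $x_0$ is a zero, and by (\ref{linear}) it is simple.

Suppose that $G_g$ has another singularity $\zeta x_0$, with $|\zeta|=1$ and $\zeta\ne1$. This point does not depend on $c$, so for every small $c$,
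\[
|H(\zeta x_0,t)|=H(x_0,t)=\frac1{cx_0}.
\]
Let $\hat w=(g-c)^+$. We have $|\prod(g_i-c)-\prod\hat w_i|\le\prod w_i-\prod\hat w_i$. For $|x|=x_0$, (\ref{riccati}) and (\ref{gapbound}) therefore give
\[
|H(x,t)-G_{\hat w}(x)|\le G_w(x_0)-G_{\hat w}(x_0)\le C_0x_0|v|_*\,G_w(x_0)^2=o(1/c).
\]
It follows that $|G_{\hat w}(\zeta x_0)|/G_{\hat w}(x_0)\to1$. On the other hand,
\[
2G_{\hat w}(x)=1+\sum_{a\ge0}x^a\,\EE\big[\hat w_1\cdots\hat w_a(1+x\hat w_{a+1})\big].
\]
For $c\le c_0/2$, we have $\hat w\ge c_0/2$ on $\{g\ge c_0\}$. Hence there is $\varepsilon>0$, independent of $c$, such that
\[
|1+\zeta x_0\hat w|\le1+x_0\hat w-\varepsilon\one_{\{g\ge c_0\}}.
\]
By (\ref{oneside}) and the choice of $c_0$, this gives $2|G_{\hat w}(\zeta x_0)|\le(2-\varepsilon/2)G_{\hat w}(x_0)$, a contradiction.

Now fix a small $c$. Choose $\varrho\in(\varrho_0,1/x_0)$ such that $x_0$ is the only zero of $1-cxH(x,t)$ in $|x|\le1/\varrho$. By Rouch\'e's theorem, for $z$ in a small disc $U$ there is again exactly one zero $1/\lambda(z)$ in this region. It is simple and depends analytically on $z$. Cauchy's formula for (\ref{mero}) on $|x|=1/\varrho$ gives the expansion in (iii), with $\kappa\neq0$. For real $z$, uniqueness of the zero and continuity give $\lambda(z)>0$, and then $Z_k(z)>0$ gives $\kappa(z)>0$.
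\end{proof}

From now on $h=e^{zY}-c$ and $\gamma=c^2\kappa/\lambda^2$. We suppress the argument $z$ where possible, and we shrink $U$ when necessary. Define
\[
A=\sum_{i\ge0}\lambda^{-i}h_{-i+1}\cdots h_0,\qquad B=\sum_{j\ge0}\lambda^{-j}h_1\cdots h_j.
\]
Let $\bar A,\bar B\ge1$ be the same series with $\bar w$ in place of $h$ and $\varrho$ in place of $\lambda$. They are integrable and dominate $|A|$ and $|B|$. By Lemma \ref{gap}(iii), $\EE A=\EE B=\lambda/c$.

Let $\Phi\ge1$ be $\F^-$-measurable and let $\Psi\ge1$ be $\F^+$-measurable. We call $(\Phi,\Psi)$ \emph{admissible with constant $N$} if
\[
\EE\big[\Phi\,\bar w_1\cdots\bar w_k\,(\Psi\circ T^k)\big]\le N\varrho_0^k\qquad\text{for all }k\ge0.
\]
By Lemma \ref{gap}(ii) and one-dependence, the pairs
\begin{equation}\label{pairs}
(1,V_1),\qquad(\bar A,\bar B),\qquad\big(\bar A\circ T^{-1},\ V_1\,(\bar B\circ T^2)\big)
\end{equation}
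are admissible. For a function $\Theta$ of a past and a future, put
\[
\nu_z(\Theta)=\gamma\iint\Theta(\omega^-,\tilde\omega^+)\,B(\omega)\,A(\tilde\omega)\,\PP(d\omega)\,\PP(d\tilde\omega).
\]

\begin{lemma}\label{master}
Let $(\Phi,\Psi)$ be admissible. Uniformly over measurable $\Theta$ with $|\Theta|\le\Phi\otimes\Psi$ and over $z\in U$,
\[
\EE\big[\Theta(e_k)e^{z\Sigma_k}\big]=\lambda(z)^k\nu_z(\Theta)+O(\varrho^k).
\]
The maps $z\mapsto\nu_z(\Theta)$ are analytic, uniformly bounded and uniformly Lipschitz. All bounds depend on the pair only through $N$. For real $s\in U$, $\nu_s$ is a positive product measure.
\end{lemma}
\begin{proof}
Expand $\prod_{l\le k}(h_l+c)$ according to the first and last index at which $c$ is chosen:
\[
e^{z\Sigma_k}=h_1\cdots h_k+\sum_{i+j\le k-1}(h_1\cdots h_i)\,C_{ij}\,(h_{k-j+1}\cdots h_k).
\]
Here $C_{ij}=c$ if $i+j=k-1$, and $C_{ij}=c^2e^{z(Y_{i+2}+\dots+Y_{k-j-1})}$ otherwise. The first term contributes at most $N\varrho_0^k$.

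The blocks up to $i$, the variable $C_{ij}$, and the blocks from $k-j+1$ onwards are independent. Hence the term with indices $i,j$ contributes
\[
\EE C_{ij}\iint\Theta(\omega^-,\tilde\omega^+)\,(h_1\cdots h_i)(\omega)\,(h_{-j+1}\cdots h_0)(\tilde\omega)\,\PP(d\omega)\,\PP(d\tilde\omega).
\]
The integral is bounded by $N^2\varrho_0^{i+j}$, and $\EE C_{ij}=\gamma\lambda^{k-i-j}+O(\varrho^{k-i-j})$. These errors sum to $O(\varrho^k)$, and so do the missing terms with $i+j\ge k$.

The series defining $\nu_z(\Theta)$ converges uniformly, which gives analyticity and boundedness. Cauchy's estimate gives the Lipschitz bound on a smaller disc. Positivity follows from $\nu_s(\Theta)=\lim_k\lambda(s)^{-k}\EE[\Theta(e_k)e^{s\Sigma_k}]$.
\end{proof}

\subsubsection{Proof of Theorem \ref{analytic}}
\begin{proof}
Put $\Lambda_m=m^{-1}\log\lambda$, and apply Lemma \ref{master} with $\Theta=e^{zR_1}$. For $n\equiv r\pmod m$, we obtain
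\[
e^{-n\Lambda_m(z)}\,\EE e^{zS_n}=\kappa_{m,r}(z)+O(\theta^n)
\]
for some $\theta<1$, where $\kappa_{m,0}=\kappa$. Since $X$ is also $(m+1)$-dependent, the same statement holds with $m+1$ in place of $m$. Comparing along multiples of $m(m+1)$ gives $\Lambda_m=\Lambda_{m+1}$ for real arguments near $t$, and hence on a disc. Every residue class modulo $m$ meets every residue class modulo $m+1$ in an infinite set. Therefore all the $\kappa_{m,r}$ equal $\kappa$. It follows that $\Lambda_m=\Lambda$ on $U\cap\RR$ and that (\ref{mgf}) holds.
\end{proof}

\subsection{Theorem \ref{convex} and Proposition \ref{criterion}}
We first construct a stationary version of the tilted process. Expectation under a measure $Q$ is written $Q[\,\cdot\,]$.

\begin{lemma}\label{tilt}
For real $s\in U$, there is a stationary law $Q_s$ such that, for bounded functions $F$ of $\xi_1,\dots,\xi_k$,
\begin{equation}\label{Q}
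Q_s[F]=\gamma\lambda^{-k}\,\EE\big[A\,F\,e^{s\Sigma_k}\,(B\circ T^k)\big],
\end{equation}
with $\gamma,\lambda,A,B$ evaluated at $s$. Its finite-dimensional marginals are continuous in $s$ in total variation. Let $Q_s^\pm$ be the law of $\omega^\pm$. There is $\theta<1$ such that, uniformly in $s$ and in local $\Theta$ with $|\Theta|\le1$,
\begin{equation}\label{mixing}
\big|Q_s[\Theta(e_k)]-(Q_s^-\otimes Q_s^+)[\Theta]\big|\le C\theta^k.
\end{equation}
Finally,
\begin{equation}\label{variance}
\Var_{Q_t}(\Sigma_k)=km\Lambda''(t)+O(1).
\end{equation}
\end{lemma}
\begin{proof}
Put $\Phi_a=\lambda^{-a}e^{s(Y_{-a+1}+\dots+Y_0)}$ and $\Psi_b=\lambda^{-b}e^{s\Sigma_b}$. Let $F$ be $\F^+$-measurable with $\EE[\bar A|F|]<\infty$. Expanding according to the last index at which $c$ is chosen gives
\[
\EE[\Phi_aF]=\lambda^{-a}\EE[h_{-a+1}\cdots h_0F]+c\sum_{i<a}\lambda^{-a}Z_{a-1-i}(s)\,\EE[h_{-i+1}\cdots h_0F].
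\]
This is bounded by $C\,\EE[\bar A|F|]$ and converges to $(c\kappa/\lambda)\EE[AF]$. The symmetric statements hold for $\Psi_b$. In particular, the pairs $(1+\Phi_a,1+\Psi_b)$ are admissible with a constant independent of $a$, $b$ and $s$.

Consider the probability measure
\begin{equation}\label{finite}
\frac{\lambda^{a+b}}{Z_{a+k+b}(s)}\,\Phi_a\,e^{s\Sigma_k}\,(\Psi_b\circ T^k)\,d\PP,
\end{equation}
which is the exponential tilt on $\{-a+1,\dots,k+b\}$. Expand on both sides and let $a,b\to\infty$. Since $W\le C\bar w$, we have $\EE[\bar A\,W_1\cdots W_k(\bar B\circ T^k)]<\infty$. By dominated convergence, the marginal of (\ref{finite}) on $\{1,\dots,k\}$ converges to (\ref{Q}). These limits are consistent and shift invariant, so they define $Q_s$. The same domination gives continuity in $s$.

By Lemma \ref{master}, the law of $e_k$ under (\ref{finite}) is within $C\theta^k$ of a positive product measure in total variation. It is therefore within $C\theta^k$ of the product of its own marginals. Letting $a,b\to\infty$ proves (\ref{mixing}).

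For small complex $\tau$, (\ref{Q}) and Lemma \ref{master} give, uniformly in $\tau$,
\[
Q_t[e^{\tau\Sigma_k}]=\Big(\frac{\lambda(t+\tau)}{\lambda(t)}\Big)^k\Big(\gamma(t)\,\nu_{t+\tau}\big(A(t)\otimes B(t)\big)+o(1)\Big).
\]
The last bracket equals one at $\tau=0$. Taking logarithms on a small disc and applying Cauchy's estimate proves (\ref{variance}).
\end{proof}

For a stationary law $\mu$, define
\[
\varepsilon_k^\mu(u)=\big\|\,\mu[e^{iu\Sigma_k}\mid e_k]\,\big\|_{L^2(\mu)}.
\]
This is continuous in $u$. By the conditional Jensen inequality, it is non-increasing in $k$.

\begin{lemma}\label{dichotomy}
Let $\mu$ be a stationary law under which $\bigcap_k\sigma(\xi_i:i>k)$ is trivial. Assume that $\mu$ is equivalent to a law under which $(\xi_i)_{i<0}$ and $(\xi_i)_{i>0}$ are independent. If $\varepsilon_k^\mu(u)\not\to0$, then there exist $\alpha\in\RR$ and $\F^\pm$-measurable functions $\psi^\pm$ of modulus one such that, $\mu$-a.s.,
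\begin{equation}\label{cob}
e^{iu\Sigma_k}=e^{i\alpha k}\,\psi^-\,\overline{\psi^+\circ T^k}\qquad\text{for all }k\ge1.
\end{equation}
\end{lemma}
\begin{proof}
For $k\ge0$, let $\mathcal H_k$ consist of those $\varphi\in L^2(\mu)$ for which $\varphi\,e^{-iu(Y_{-k}+\dots+Y_k)}$ is a function of $(\xi_i)_{|i|>k}$. These closed subspaces decrease, and the projection of $1$ onto $\mathcal H_k$ has norm $\varepsilon^\mu_{2k+1}(u)$. Hence their intersection contains some $\varphi\ne0$.

The function $\varphi e^{-iuY_0}$ depends only on $(\xi_i)_{i<0}$ and $(\xi_i)_{i>0}$. The joint law of these two sequences is equivalent to a product measure. By Fubini's theorem, we can fix the first sequence so as to obtain a non-zero $\F^+$-measurable $\psi$ with the following property:
\[
\text{for every }k\ge1,\quad\psi\,e^{-iu\Sigma_k}\ \text{is a.s.\ a function of }(\xi_i)_{i>k}.
\]
By tail triviality $|\psi|$ is constant, and we normalise it to be one. The function $e^{iuY_1}(\psi\circ T)$ has the same property, so its ratio to $\psi$ is a constant $e^{i\alpha}$. Iterating, we obtain
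\[
e^{iu\Sigma_k}=e^{i\alpha k}\,\psi\,\overline{\psi\circ T^k},\qquad
\psi=e^{i\alpha k}e^{-iu(Y_{-k+1}+\dots+Y_0)}\,(\psi\circ T^{-k}).
\]
On the right of the second identity, approximate $\psi$ in $L^1(\mu)$ by functions of $\xi_1,\dots,\xi_k$, and let $k\to\infty$. This shows that $\psi$ also has an $\F^-$-measurable version, and (\ref{cob}) follows.
\end{proof}

The lemma applies to $\mu=\PP$. If $u\in\Gamma$, then $\varepsilon^\PP_k(u)=1$ for all $k$. Conversely, (\ref{cob}) implies that $u\in\Gamma$, because $S_n$ differs from $\Sigma_n$ by variables outside $\{1,\dots,n\}$. Thus
\begin{equation}\label{equiv}
u\in\Gamma\iff\varepsilon_k^\PP(u)\not\to0\iff\text{(\ref{cob}) holds $\PP$-a.s.\ for some }\alpha,\psi^\pm.
\end{equation}
The laws $Q_t$ and $\PP$ are in general mutually singular, so the next lemma needs a separate argument.

\begin{lemma}\label{transfer}
We have $\varepsilon_k^{Q_t}(u)\to0$ uniformly on compact subsets of $\RR\setminus\Gamma$.
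\end{lemma}
\begin{proof}
For $k\ge1$, define $dQ^{(k)}=\gamma^{-1}\lambda^k(c/\lambda)^2e^{-t\Sigma_k}\,dQ_t$. Let $F^-$, $F$ and $F^+$ be bounded functions of $(\xi_{-a+1},\dots,\xi_0)$, $(\xi_1,\dots,\xi_k)$ and $(\xi_1,\dots,\xi_b)$ respectively. By (\ref{Q}) and truncation,
\begin{equation}\label{free}
Q^{(k)}\big[F^-F\,(F^+\circ T^k)\big]=(c/\lambda)^2\,\EE\big[\tilde F^-F\,(\tilde F^+\circ T^k)\big].
\end{equation}
Here $\tilde F^-=(A\circ T^{-a})\Phi_aF^-$ and $\tilde F^+=F^+\Psi_b\,(B\circ T^b)$ are integrable and do not depend on $k$. Taking $F=1$ shows that $Q^{(k)}$ is a probability measure. It also shows that the two components of $e_k$ are independent under $Q^{(k)}$, with laws that do not depend on $k$. Since $Q^{(1)}$ is equivalent to $Q_t$ and (\ref{mixing}) gives tail triviality, Lemma \ref{dichotomy} applies to $Q_t$.

Suppose that $\varepsilon_k^{Q_t}(u)\not\to0$. Then (\ref{cob}) holds under $Q_t$, and hence under each $Q^{(k)}$. Choose local $F^-$ and $F^+$, bounded by one, that are within $1/4$ of $\overline{\psi^-}$ and $\psi^+$ in $L^1$ of the two laws just described. With $F=e^{iu\Sigma_k}$, the left side of (\ref{free}) then has modulus at least $1/2$ for every $k$.

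Under $\PP$, the variable $\tilde F^-(\tilde F^+\circ T^k)$ is a function of $e_k$ with a fixed integrable law. Hence $\EE[e^{iu\Sigma_k}\mid e_k]$ does not tend to zero in probability, and $u\in\Gamma$ by (\ref{equiv}). This proves pointwise convergence on $\RR\setminus\Gamma$. Dini's theorem gives uniformity.
\end{proof}

\subsubsection{Proof of Theorem \ref{convex}}
\begin{proof}
Suppose that $\Lambda''(t)=0$. By (\ref{variance}), for all sufficiently small $u$ and all $k$,
\[
\varepsilon_k^{Q_t}(u)\ge|Q_t[e^{iu\Sigma_k}]|\ge1-\tfrac12u^2\Var_{Q_t}(\Sigma_k)\ge\tfrac12.
\]
By Lemma \ref{transfer}, $\Gamma$ contains a neighbourhood of zero. Hence $\Gamma=\RR$.

Suppose instead that $\Lambda''(t)>0$. Then $|\lambda(t+iu)|<\lambda(t)$ for small $u\ne0$. If such a $u$ belonged to $\Gamma$, then $e^{-iu\Sigma_k}$ would be a function of $e_k$. Lemma \ref{master} would give
\[
Z_k(t)=\EE\big[e^{-iu\Sigma_k}e^{(t+iu)\Sigma_k}\big]=O\big(|\lambda(t+iu)|^k\big),
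\]
contradicting Lemma \ref{gap}(iii). Hence $\Gamma\ne\RR$. Since $\Lambda$ is convex and $t\in D^\circ$ was arbitrary, the theorem follows.
\end{proof}

\subsubsection{Proof of Proposition \ref{criterion}}
\begin{proof}
The equivalence (\ref{equiv}) uses no moment assumption. For $k\ge1$, the variables $\psi^-$ and $\psi^+\circ T^k$ are independent under $\PP$. Thus $|\EE e^{iu\Sigma_k}|=|\EE\psi^-|\,|\EE\psi^+|$ does not depend on $k$.
\end{proof}

\subsection{Theorem \ref{exact}}
We now assume that $\Gamma\ne\RR$, so that $\Lambda''(t)>0$. There are $\tau_0,c'>0$ such that, for real $s$ near $t$ and $|\tau|\le\tau_0$, we have $s+i\tau\in U$ and
\begin{equation}\label{gauss}
|\lambda(s+i\tau)|\le\lambda(s)e^{-c'\tau^2}.
\end{equation}
We choose $\tau_0$ so small that $\Gamma\cap[-\tau_0,\tau_0]=\{0\}$. For functions on $\RR$, write
\[
\hat f(u)=\int f(y)e^{-iuy}\,dy,\qquad\|f\|=\sum_{j\in\ZZ}\,\sup_{[j,j+1]}|f|.
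\]
A translation increases $\|f\|$ by at most a factor of two. For smooth $f$, we have $\|f\|\le\|f\|_{L^1}+\|f'\|_{L^1}$.

\begin{lemma}\label{concentration}
Let $(\Phi,\Psi)$ be admissible. Let $\varphi(e,y)$ and $\Theta(e)$ be measurable, with $\|\varphi(e,\cdot)\|\le\Theta(e)$ and $\Theta\le\Phi\otimes\Psi$. For real $s$ near $t$,
\begin{equation}\label{concP}
\lambda(s)^{-k}\big|\EE[e^{s\Sigma_k}\varphi(e_k,\Sigma_k)]\big|\le Ck^{-1/2}\nu_s(\Theta)+Ck^{-1},
\end{equation}
where $C$ depends on the pair only through $N$. If $\varphi$ and $\Theta$ are local in $e$ and $\Theta\le1$, then
\begin{equation}\label{concQ}
\big|Q_s[\varphi(e_k,\Sigma_k)]\big|\le Ck^{-1/2}Q_s[\Theta(e_k)]+Ck^{-1},
\end{equation}
with $C$ independent of $\varphi$ and $\Theta$.
\end{lemma}
\begin{proof}
Let $\iota(e)$ be the least integer $j$ that maximises $\EE[e^{s\Sigma_k}\one_{[j,j+1]}(\Sigma_k)\mid e_k=e]$. Choose a continuous integrable $\chi\ge\one_{[0,1]}$ with $\hat\chi$ supported in $[-\tau_0,\tau_0]$. Conditioning on $e_k$ and using Fourier inversion, we get
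\begin{align*}
\big|\EE[e^{s\Sigma_k}\varphi(e_k,\Sigma_k)]\big|
&\le\EE\big[\Theta(e_k)e^{s\Sigma_k}\chi(\Sigma_k-\iota(e_k))\big]\\
&\le C\int_{-\tau_0}^{\tau_0}\Big|\EE\big[(\Theta e^{-i\tau\iota})(e_k)\,e^{(s+i\tau)\Sigma_k}\big]\Big|\,d\tau.
\end{align*}
By Lemma \ref{master} and the positivity of $\nu_s$, the integrand is at most
\[
|\lambda(s+i\tau)|^k\big(\nu_s(\Theta)+C|\tau|\big)+C\varrho^k.
\]
Now (\ref{gauss}) gives (\ref{concP}).

Next, apply (\ref{concP}) to $(\Phi_a\otimes\Psi_b)\varphi$, and use Lemma \ref{master} to rewrite the term involving $\nu_s$. This gives (\ref{concQ}) for the measure (\ref{finite}), uniformly in $a$ and $b$. Let $a,b\to\infty$.
\end{proof}

For a function $F$ of $\xi_0,\xi_1,\xi_2$, define the twisted correlations
\[
\rho_l(F,u)=Q_t\big[\,\overline F\,e^{iu\Sigma_l}\,(F\circ T^l)\big],\qquad l\ge0.
\]

\begin{lemma}\label{decay}
Uniformly in $|F|\le1$ and in $u$ in a compact subset of $\RR\setminus\Gamma$,
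\[
\sum_{l<n}|\rho_l(F,u)|^2\le Cn^{1/8}.
\]
\end{lemma}
\begin{proof}
Write $\rho_l=\rho_l(F,u)$. For $n\ge6$, put $L=\lfloor n/3\rfloor$ and
\[
\Xi=\frac1L\sum_{a=L+1}^{2L}\big(\,\overline F\,e^{iu\Sigma_n}\,(F\circ T^n)\big)\circ T^{-a}.
\]
By stationarity, $Q_t[\Xi]=\rho_n$. Moreover, $\Xi$ is the product of $e^{iu(Y_{-L+2}+\dots+Y_{L-1})}$ and a function of the blocks outside $\{-L+2,\dots,L-1\}$. Conditioning on those blocks gives
\[
|\rho_n|^2\le\varepsilon_{2L-2}^{Q_t}(u)^2\,Q_t[|\Xi|^2].
\]
Multiply the summand of $\Xi$ with index $a+l$ by the conjugate of the summand with index $a$. The common part of the phase cancels. What remains is a function of $(\xi_i)_{i\le-L+1}$ with mean $\rho_l$, times a function of $(\xi_i)_{i\ge L}$ with mean $\overline{\rho_l}$. By (\ref{mixing}),
\[
Q_t[|\Xi|^2]\le\frac2L\sum_{l<L}|\rho_l|^2+C\theta^{2L-2}.
\]
Put $\sigma_n=1+\sum_{l<n}|\rho_l|^2$. By Lemma \ref{transfer}, we have $\sigma_{n+1}\le(1+\frac1{8n})\sigma_n$ for all large $n$, uniformly in $F$ and $u$. The claim follows.
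\end{proof}

\begin{lemma}\label{sliding}
Let $f$ be a Schwartz function such that $\hat f$ has compact support disjoint from $\Gamma$. Then, as $k\to\infty$ and $s\to t$ jointly,
\[
\sqrt k\,\lambda(s)^{-k}\,\sup_{y_0\in\RR}\Big|\EE\big[e^{s(\Sigma_k+R_{k+1})}f(\Sigma_k+R_{k+1}-y_0)\big]\Big|\to0.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: passage to the stationary law.} The variables $A\circ T^{-1}$ and $B\circ T^{k+2}$, evaluated at $s$, are independent of each other and of $\xi_1,\dots,\xi_{k+1}$. Inserting them into the expectation only multiplies it by $(\lambda/c)^2$.

We then insert the indicator of $\{|\xi_0|,|\xi_{k+1}|,|\xi_{k+2}|\le J\}$. To bound the error, use (\ref{concP}) with the last pair $(\Phi,\Psi)$ in (\ref{pairs}). After multiplication by $\sqrt k\lambda^{-k}$, its limit superior is at most
\[
C\,\nu_t\big((\Phi\otimes\Psi)\,\one\{\max(|\xi_0|,|\xi_1|,|\xi_2|)>J\}\big),
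\]
which tends to zero as $J\to\infty$. By (\ref{Q}) for the window $\{0,\dots,k+2\}$, it therefore suffices to prove, for fixed $J$, that $\sqrt k\sup_{y_0}|\mathcal I|\to0$, where
\[
\mathcal I=Q_s\big[F\,(F'\circ T^k)\,f(\Sigma_k+R_{k+1}-y_0)\big]
\]
and
\[
F=e^{-sY_0}\one_{\{|\xi_0|\le J\}},\qquad F'=e^{s(R_1-Y_1-Y_2)}\one_{\{|\xi_1|,|\xi_2|\le J\}}.
\]
By (\ref{concQ}), we may replace $s$ by $t$ in $F$ and $F'$ at a cost of $o(k^{-1/2})$. Constants may now depend on $J$ and $f$.

\emph{Step 2: averaging over translates.} Fix $L$. For $e=(\omega^-,\tilde\omega^+)$ and $1\le j\le L$, put
\[
\Delta_j=(Y_{-j+1}+\dots+Y_0)(\omega)+(\Sigma_{L-j}+R_{L-j+1})(\tilde\omega),
\]
and define
\[
\varphi_L(e,y)=\frac1L\sum_{j=1}^LF(T^{-j}\omega)\,F'(T^{L-j}\tilde\omega)\,f(y+\Delta_j).
\]
Compose the integrand of $\mathcal I$ with $T^{-j}$ and average over $j$. By stationarity,
\[
\mathcal I=Q_s\big[\varphi_L(e_{k-L},\Sigma_{k-L}-y_0)\big].
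\]
The function $\varphi_L$ is local in $e$, and $\|\varphi_L(e,\cdot)\|$ is bounded independently of $L$. Let $Q'=Q_t^-\otimes Q_t^+$. By (\ref{concQ}), (\ref{mixing}) and the continuity of the marginals of $Q_s$,
\begin{equation}\label{reduction}
\limsup_{k\to\infty,\ s\to t}\sqrt k\,\sup_{y_0}|\mathcal I|\le C\,Q'\big[\|\varphi_L\|\big],
\end{equation}
with $C$ independent of $L$.

\emph{Step 3: letting $L\to\infty$.} Use Plancherel's identity and expand the square. Since $Q'$ is a product measure, each term factorises into two twisted correlations. Thus
\[
Q'\Big[\int|\varphi_L|^2\,dy\Big]\le\frac CL\int|\hat f(u)|^2\sum_{l<L}\big|\rho_l(\overline F,u)\big|\,\big|\rho_l(F'e^{iuR_1},u)\big|\,du\le CL^{-7/8},
\]
by the Cauchy--Schwarz inequality and Lemma \ref{decay}.

Let $\bar y=Q_t[Y_1]$. The expected integral of $|\varphi_L|$ over $\{|y+L\bar y|\le L^{3/4}\}$ is then at most $CL^{3/8-7/16}$, which tends to zero. Where the $j$-th summand of $\varphi_L$ is non-zero, $R_{L-j+1}(\tilde\omega)$ is bounded. The remaining part of $\Delta_j$ has mean $L\bar y$ and, by (\ref{variance}), variance $O(L)$. Chebyshev's inequality and the integrability of $f$ show that the expected integral over $\{|y+L\bar y|>L^{3/4}\}$ also tends to zero.

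The same argument applies with $f'$ in place of $f$. Hence $Q'[\|\varphi_L\|]\to0$, and (\ref{reduction}) completes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{exact}}
\begin{proof}
By compactness, it suffices to consider tilting parameters $s=s_n\to t>0$ along a subsequence of the form $n=mk+r$, with $r$ fixed. We may pass to further subsequences. Put $y_n=n\Lambda'(s_n)$, and define the positive measures
\[
\pi_n(f)=e^{-n\Lambda(s)}\,\EE\big[e^{sS_n}f(S_n-y_n)\big],\qquad\mu_n(f)=\sqrt{2\pi n\Lambda''(s)}\ \pi_n(f).
\]
Let $f^\Gamma$ be the constant $\int f$ if $\Gamma=\{0\}$, and let $f^\Gamma(y)=d\sum_{j\in\ZZ}f(y+jd)$ if $\Gamma=(2\pi/d)\ZZ$. By (\ref{concP}) and (\ref{mgf}),
\begin{equation}\label{bounded}
|\mu_n(f)|+|\pi_n(f^\Gamma)|\le C\|f\|.
\end{equation}

\emph{Step 1: continuous test functions.} We claim that, for continuous $f$ with $\|f\|<\infty$,
\begin{equation}\label{local}
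\mu_n(f)-\pi_n(f^\Gamma)\to0.
\end{equation}
As in the local limit theorem of Stone \cite{Stone}, we use test functions with compact spectrum. Functions with $\hat f\in C_c^\infty$ are dense in this space, so by (\ref{bounded}) it suffices to treat these. For them, Poisson summation gives $f^\Gamma(y)=\sum_{u\in\Gamma}\hat f(u)e^{iuy}$. A partition of unity leaves two cases.

If the support of $\hat f$ is disjoint from $\Gamma$, then $f^\Gamma=0$, and (\ref{local}) is Lemma \ref{sliding}.

In the other case $f(y)=e^{iuy}f_0(y)$, where $u\in\Gamma$ and $\hat f_0$ is supported in $[-\tau_0,\tau_0]$. Since $u\in\Gamma$, the variable $e^{iu(S_n-y_n)}$ is a function of $e_k$. By Lemma \ref{master}, the analytic functions
\[
b_n(z)=e^{-n\Lambda(z)}\,\EE\big[e^{zS_n}e^{iu(S_n-y_n)}\big]
\]
are uniformly bounded on $U$. They are therefore uniformly Lipschitz on compact subsets of $U$. Fourier inversion gives
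\[
\mu_n(f)=\sqrt{\frac{n\Lambda''(s)}{2\pi}}\int\hat f_0(\tau)\,e^{n(\Lambda(s+i\tau)-\Lambda(s)-i\tau\Lambda'(s))}\,b_n(s+i\tau)\,d\tau.
\]
Rescale $\tau$ by $n^{-1/2}$ and use (\ref{gauss}) for domination. The right side equals $\hat f_0(0)b_n(s)+o(1)$, which is $\pi_n(f^\Gamma)+o(1)$. This proves (\ref{local}).

\emph{Step 2: the jump at the origin.} Let $f_t(y)=e^{-ty}\one_{\{y\ge0\}}$. We show that (\ref{local}) also holds for $f=f_t$. If $\Gamma=\{0\}$, this follows by bounding $f_t$ above and below by continuous functions with almost the same integral.

Let $\Gamma=u_0\ZZ$, with $u_0=2\pi/d$. By (\ref{equiv}),
\[
e^{iu_0(S_n-y_n)}=\zeta_n\,\chi(e_k),\qquad\text{where }\ \chi=\psi^-\otimes\big(\overline{\psi^+}e^{iu_0R_1}\big),
\]
and the $\zeta_n$ are constants of modulus one. Passing to a subsequence, we may write $\zeta_n=\zeta e^{iu_0p_n}$ with $p_n\to0$. We may also assume that either all $p_n\ge0$ or all $p_n<0$.

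For $0<\varepsilon<d/4$, let $J_\varepsilon=(-\varepsilon,0)$ in the first case and $J_\varepsilon=[0,\varepsilon)$ in the second. In both cases $p_n\notin J_\varepsilon$, and there is a continuous function $f_\varepsilon^*$ with values in $[0,1]$ that agrees with $f_t$ outside $J_\varepsilon$. For large $n$, the event $S_n-y_n\in J_\varepsilon+d\ZZ$ implies that $e_k$ belongs to
\[
E_\varepsilon=\big\{e:\ 0<|\zeta\chi(e)-1|\le2u_0\varepsilon\big\}.
\]
By (\ref{concP}) and Lemma \ref{master},
\[
\limsup_{n\to\infty}\Big(\big|\mu_n(f_t-f_\varepsilon^*)\big|+\big|\pi_n\big((f_t-f_\varepsilon^*)^\Gamma\big)\big|\Big)\le C\,\nu_t\big((1\otimes V_1)\one_{E_\varepsilon}\big).
\]
The sets $E_\varepsilon$ decrease to the empty set, so the right side tends to zero with $\varepsilon$. Hence (\ref{local}) holds for $f_t$.

\emph{Step 3: conclusion.} We have $\|f_{s_n}-f_t\|\to0$. By (\ref{bounded}), Step 2 and (\ref{mgf}),
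\[
\mu_n(f_s)=\pi_n(f_s^\Gamma)+o(1)=\kappa(s)K_n(s)+o(1).
\]
Here we used that $f_s^\Gamma=1/s$ if $\Gamma=\{0\}$, and $f_s^\Gamma(y)=de^{-s\{y\}_d}/(1-e^{-sd})$ otherwise. Finally,
\[
\PP(S_n\ge y_n)=\frac{e^{n\Lambda(s)-sy_n}}{\sqrt{2\pi n\Lambda''(s)}}\,\mu_n(f_s).
\]
Since $\kappa(s)K_n(s)$ is bounded away from zero, this proves (\ref{main}).
\end{proof}

\end{document}
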